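\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\yt}{y^\tau}
\newcommand{\yn}{y^\nu}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\mathbf n}
\newcommand{\NO}{\mathrm{NO}}
\def\a{\alpha}
\def\b{\beta}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Strings in the abelian Higgs model]{Strings in the abelian Higgs model: a short proof}
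\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czubak and Jerrard proved that a closed Nambu--Goto string released from rest is followed by a vortex filament of the abelian Higgs model for as long as it stays smooth and embedded. We derive their theorem from one inequality on a disc and from the conservation of the stress-energy tensor, tested against one vector field. The estimates are obtained at every fixed time, and one of the original hypotheses is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Nielsen and Olesen \cite{NO} predicted that a thin vortex line in the abelian Higgs model moves like a Nambu--Goto string. Czubak and Jerrard \cite{CJ} proved this for filaments whose cross-section is an energy-minimizing vortex, by extending a method that Jerrard \cite{J} had devised for wave equations without a gauge field. As far as we know, theirs is the only proof in the literature; see \cite{GJ} for a recent discussion, and for results on the different regime of slow, nearly parallel filaments. In this paper we give a simpler proof.

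We begin by fixing the setting. We then state the theorem and compare the two proofs.

\subsection{The abelian Higgs model}
The unknown $\calU=(\vp,\A)$ consists of a function $\vp:\R^{1+3}\to\C$ and a real $1$-form $\A$. Let $D_\a=\partial_\a-i\A_\a$, $\F=d\A$ and $\ip{f,g}=\operatorname{Re}(f\bar g)$. With the metric $\eta=\operatorname{diag}(-1,1,1,1)$, the Lagrangian is
\[
\calL=\frac12\ip{D_\a\vp,D^\a\vp}+\frac{\e^2}4\F_{\a\b}\F^{\a\b}+V,
\qquad V=\frac{\lambda}{8\e^2}(|\vp|^2-1)^2,
\]
where $\lambda>0$ and $0<\e\le1$. Its critical points satisfy
\be\label{ahm}
D_\a D^\a\vp=\frac\lambda{2\e^2}(|\vp|^2-1)\vp,
\qquad
\e^2\partial_\a\F^{\a\b}=-\ip{i\vp,D^\b\vp}.
\ee
In the standard coordinates $(t,x)$, the energy density is
\[
e:=\frac12\sum_\a|D_\a\vp|^2+\frac{\e^2}2\sum_{\a<\b}\F_{\a\b}^2+V .
\]
For a map $v$ with values in $U(1)$, let $\theta_v:=-i\bar v\,dv$, a closed real $1$-form. The gauge transformation defined by $v$ is $(\vp,\A)\mapsto(v\vp,\A+\theta_v)$. It preserves \eqref{ahm} and $e$. In particular the pairs $(v,\theta_v)$ have zero energy.

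\subsection{Timelike minimal surfaces and normal coordinates}\label{S:surface}
Let $S^1=\R/L\Z$. Throughout, $\Gamma$ is the image of a smooth embedding
\[
H:(-T,T)\times S^1\to\R^{1+3},\qquad H(y^0,y^1)=(y^0,h(y^0,y^1)),
\]
whose induced metric $\gamma_{ab}=\eta(\partial_aH,\partial_bH)$ satisfies $\gamma_{01}=0$ and $-\gamma_{00}=\gamma_{11}>0$. Fix a smooth $\eta$-orthonormal frame $\bar\nu_2,\bar\nu_3$ of the normal bundle. We assume that $\Gamma$ is \emph{minimal}, that is, critical for the Nambu--Goto action $\int\sqrt{-\det\gamma}$. Equivalently,
\be\label{minimal}
\gamma^{ab}\,\eta(\partial_a\partial_bH,\bar\nu_i)=0,\qquad i=2,3.
\ee
Normal coordinates $\yt=(y^0,y^1)$, $\yn=(y^2,y^3)$ near $\Gamma$ are defined by the map
\[
\psi(y)=H(\yt)+y^2\bar\nu_2(\yt)+y^3\bar\nu_3(\yt).
\]
We write $r:=|\yn|$. This is the function called $d^\nu$ in \cite{CJ}.

\subsection{Vortices in two dimensions}\label{S:2d}
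For a configuration $U=(\phi,A)$ on the $\yn$-plane, let
\[
e^\nu(U):=\frac12\big(|D_2\phi|^2+|D_3\phi|^2\big)+\frac{\e^2}2F_{23}^2+V,\qquad F=dA.
\]
In any dimension, the current is the $1$-form $j=\ip{i\phi,D\phi}$, and the vorticity is the closed $2$-form $\omega=\frac12d(j+A)$. Since $[D_\a,D_\b]=-iF_{\a\b}$,
\be\label{omega}
\omega_{\a\b}=\ip{iD_\a\phi,D_\b\phi}+\tfrac12(1-|\phi|^2)F_{\a\b}.
\ee
Thus $\omega$ is gauge invariant and is bounded by $C(\lambda)$ times the energy density. For $m\in\Z$, set
\be\label{Em}
\calE^\lambda_m:=\inf\Big\{\int_{\R^2}e^\nu(U)\ :\ U\in H^1_{loc},\ \ e^\nu(U)\in L^1,\ \ \int_{\R^2}\omega(U)=\pi m\Big\}.
\ee
This number does not depend on $\e$, as the scaling $(\phi(\cdot/\e),\e^{-1}A(\cdot/\e))$ shows. When the infimum is attained, we fix a minimizer for $\e=1$ and denote its rescaling by $U^m=(\phi^m,A^m)$. The Nielsen--Olesen configuration $\calU^\NO$ is then defined near $\Gamma$ by
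\[
\vp^\NO=\phi^m(\yn),\qquad \A^\NO=A^m_2(\yn)\,dy^2+A^m_3(\yn)\,dy^3 .
\]

\subsection{Main theorem}

\begin{thm}\label{mainthm}
Let $\Gamma$ be as in Section \ref{S:surface}, with zero initial velocity: $\partial_{y^0}h(0,\cdot)=0$. Let $\lambda>0$ and $m\in\Z$ be such that the infimum \eqref{Em} is attained, and let $T_0<T$.

Then there are a neighborhood $\calN$ of $\Gamma$ in $(-T_0,T_0)\times\R^3$, covered by normal coordinates, and a constant $C$ with the following property. For every $\e\in(0,1]$, system \eqref{ahm} has a smooth solution $\calU$ on $\R^{1+3}$ such that for all $|t|<T_0$, with $\calN_t=\{x:(t,x)\in\calN\}$,
\be\label{c1}
\int_{\calN_t}|\vp-\vp^\NO|^2+\e^2|\A-\A^\NO|^2\,dx\le C\e^2
\ee
in a suitable gauge on $\calN$, and
\be\label{c2}
\int_{\calN_t}r^2e\,dx+\int_{\R^3\setminus\calN_t}e\,dx\le C\e^2.
\ee
\end{thm}

\begin{rem}
Integration over $|t|<T_0$ gives the three estimates of \cite[Theorem 1.4]{CJ}.\footnote{We use the numbering of the arXiv version. The coefficients in \eqref{ahm} and in $e^\nu$ are those determined by $\calL$. In the last estimate of that theorem, $T_1$ is to be read as $T_0$, since the neighborhood lies in $\{|t|<T_0\}$.}
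That theorem also assumes that $\calE^\lambda_m\le\calE^\lambda_n$ for $|n|\ge|m|$. We do not use this assumption.
\end{rem}

\begin{rem}\label{R:gauge}
Suppose that the initial curve $\Gamma_0$ has linking number zero with its push-off along $\bar\nu_2$. This can always be arranged by rotating the frame, and for $m\ne0$ it is implicit in the construction of the data in \cite{CJ}. Then the gauge transformation in \eqref{c1} has the form $e^{i\Lambda}$ with $\Lambda\in C^\infty(\R^{1+3})$. For other frames it may wind around $\calN$.
\end{rem}

\subsection{About the proof}
The underlying mechanism is due to \cite{J,CJ}. An energy adapted to $\Gamma$, with a weight $1+Kr^2$, is almost conserved. Each cross-section of the filament must spend about $\calE^\lambda_m$ of this energy as long as it keeps its vorticity, and so little is left for anything else. Also taken from \cite{CJ} are the idea of extending a configuration across a circle of low energy, the choice of the initial data, and the gauge in which \eqref{c1} is proved. Two things are done differently.

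First, the energy in \cite{J,CJ} lives on the hypersurfaces $\{y^0=\text{const}\}$, which exist only near $\Gamma$. Its evolution is computed directly from the field equations \cite[Lemma 5.2]{CJ}, and it is controlled on a shrinking tube for a short time. This estimate is then alternated with an exterior estimate on the hyperplanes $\{t=\text{const}\}$ \cite[Proposition 6.1]{CJ}, and a further argument from \cite{J} shows that the iteration reaches time $T_0$. We instead contract the stress-energy tensor with a single timelike vector field, which near $\Gamma$ is a divergence-free multiple of $\partial/\partial y^0$. The flux of the resulting current turns out to be coercive on the ordinary hyperplanes $\{t=\text{const}\}$, although they are not orthogonal to $\Gamma$ (Lemma \ref{L:flux}). So one application of Gr\"onwall's inequality covers all of $[-T_0,T_0]\times\R^3$, with no boundary terms and no iteration.

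Second, the two-dimensional lower bound in \cite{CJ} is proved with an error $O(\e^2)$. This takes a division into good and bad radii and two successive extensions, and its application takes a division into good and bad cross-sections. We allow an error proportional to the energy in an annulus, which the weight $Kr^2$ absorbs. The resulting inequality (Proposition \ref{P:disc}) is linear, holds for every configuration, and needs only one extension.

Vector field multipliers are of course a classical tool. Energy estimates adapted to a timelike geodesic were used for point-like solitons by Stuart \cite{S} and Yang \cite{Y}. For a linearized scalar problem, del Pino, Jerrard and Musso \cite{dPJM} join the regions near to and far from $\Gamma$ in another way, by deforming the coordinate $y^0$ into $t$.

\subsection{Results that we quote}\label{S:quoted}
We use two classical theorems, counterparts of which are also quoted in \cite{CJ}. No result of \cite{CJ} or \cite{J} is used.

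\smallskip
\emph{Regularity and decay of vortices} \cite[Chapter V and Theorem III.8.1]{JT}. For $\e=1$, a finite-energy critical point of $\int_{\R^2}e^\nu$ is gauge equivalent to a smooth one, and satisfies $e^\nu\le C\exp(-cr)$ for some $C,c>0$.

A change of gauge in $U^m$ only changes the gauge of $\calU^\NO$, so we take $U^m$ to be smooth. By scaling,
\be\label{moment}
\int_{\R^2}r^2e^\nu(U^m)\,d\yn\le C\e^2 .
\ee

\emph{Global existence} (Eardley and Moncrief \cite{EM}; see Goganov and Kapitanski \cite{GK} for data in local Sobolev spaces and broken symmetry). Smooth data on $\R^3$ that satisfy the constraint, namely the $\b=0$ equation in \eqref{ahm}, generate a smooth solution on $\R^{1+3}$ in the gauge $\A_0=0$.

Our data will have vanishing time derivatives, so that the constraint holds trivially, and will equal $(1,0)$ outside a ball. By finite speed of propagation, $e$ then has compact support in $[-T_0,T_0]\times\R^3$.

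\subsection{Notation and organization}
Repeated indices are summed over the ranges
\[
\a,\b,\gamma\in\{0,1,2,3\},\qquad a,b\in\{0,1\},\qquad i,j\in\{2,3\},\qquad k,l\in\{1,2,3\}.
\]
Constants $c,C>0$ never depend on $\e$ or on the configuration being estimated. We write $B$ for the disc $\{r<\rho\}\subset\R^2$, whose radius is chosen in Section \ref{S:coords}, and we fix $\chi\in C^\infty_c(B;[0,1])$ with $\chi=1$ for $r\le\rho/2$.

Section \ref{S:disc} contains the inequality on the disc and Section \ref{S:energy} the energy estimate. Theorem \ref{mainthm} is proved in Section \ref{S:proof}.

\section{A lower energy bound in two dimensions}\label{S:disc}

For a configuration $U$ on $B$, we measure the missing vorticity by
\[
\D(U):=\pi m-\int_B\chi\,\omega_{23}(U)\,d\yn ,
\]
a variant of the confinement functional of \cite{CJ}. The aim of this section is to prove

\begin{prop}\label{P:disc}
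There is a constant $C_1=C_1(\lambda,m,\rho)$ such that every smooth configuration $U$ on $\bar B$ satisfies
\[
\calE^\lambda_m\le\int_B(1+C_1r^2)\,e^\nu(U)\,d\yn+C_1|\D(U)| .
\]
\end{prop}

We first describe a way of cutting off a configuration, which will also produce the initial data. Where $\phi\neq0$, write $f=|\phi|$, $u=\phi/f$ and $\xi=A-\theta_u$. For a Lipschitz function $\ell$ with values in $[0,1]$, let
\[
U_{[\ell]}=(\phi_{[\ell]},A_{[\ell]}):=\big((1+\ell(f-1))u,\ \theta_u+\ell\xi\big).
\]
This equals $U$ where $\ell=1$, and $(u,\theta_u)$ where $\ell=0$.

\begin{lem}\label{L:cut}
Wherever $|f-1|\le\frac12$ and $|d\ell|\le1/\e$, we have
\[
e^\nu(U_{[\ell]})\le Ce^\nu(U),\qquad
|\phi_{[\ell]}-\phi|^2+\e^2|A_{[\ell]}-A|^2\le C\e^2e^\nu(U).
\]
\end{lem}

\begin{proof}
We have $D\phi=(df-if\xi)u$ and $F=d\xi$. So for $|f-1|\le\frac12$ the density $e^\nu(U)$ is comparable to
\[
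|df|^2+\e^{-2}(f-1)^2+\e^2|d\xi|^2+|\xi|^2 .
\]
Passing to $U_{[\ell]}$ multiplies $f-1$ and $\xi$ by $\ell$. The first claim now follows from the product rule, and the second is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:disc}]
Let $\delta:=|\D(U)|+\int_{\rho/2<r<\rho}e^\nu(U)$. It suffices to show that
\be\label{goal}
\calE^\lambda_m\le\int_Be^\nu(U)+C\delta .
\ee
We may assume that $\delta\le\delta_0$ for a small constant $\delta_0=\delta_0(\lambda,\rho)$, since otherwise \eqref{goal} holds with $C=\calE^\lambda_m/\delta_0$. We may also assume that $y^iA_i=0$, by applying the gauge transformation $e^{i\Lambda}$ with $\Lambda=-\int_0^1y^iA_i(t\yn)\,dt$.

{\bf 1.} Choose $s\in(\rho/2,\rho)$ with $\int_{r=s}e^\nu(U)\le2\delta/\rho$. Since $|df|\le|D\phi|$, $|f-1|\le|f^2-1|$ and $\e\le1$, the $H^1$ norm of $f-1$ on the circle $\{r=s\}$ is at most $C\sqrt\delta$. By Sobolev's inequality, $|f-1|\le\frac12$ on this circle if $\delta_0$ is small.

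For $r\ge s$, let $P(\yn)=s\yn/r$ and $\ell=\max\{0,1-(r-s)/\e\}$. Define
\[
\hat U:=U\ \text{ for }r\le s,\qquad \hat U:=(P^*U)_{[\ell]}\ \text{ for }r\ge s .
\]
The two definitions agree at $r=s$, because $A$ has no radial component. So $\hat U$ is locally Lipschitz on $\R^2$. Since $P$ does not increase lengths, $e^\nu(P^*U)\le e^\nu(U)\circ P$, and Lemma \ref{L:cut} gives
\be\label{outside}
\int_{r>s}e^\nu(\hat U)\le C\int_{s<r<s+\e}e^\nu(U)\circ P\le C\delta .
\ee

{\bf 2.} For $\hat U$, the tangential part of $j+A$ is continuous across the circles $r=s$ and $r=s+\e$, and $j+A=\theta_{u\circ P}$ for $r>s+\e$. By Stokes' theorem, $\int_{\R^2}\omega(\hat U)=\pi n$, where $n\in\Z$ is the degree of $u$ on $\{r=s\}$. The forms $\omega(\hat U)$ and $\chi\,\omega(U)$ coincide for $r\le\rho/2$. Hence, by \eqref{omega} and \eqref{outside},
\[
\pi|n-m|\le|\D(U)|+\int_{r>\rho/2}|\omega(\hat U)|+\int_{\rho/2<r<\rho}|\omega(U)|\le C\delta .
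\]
If $\delta_0$ is small, this forces $n=m$. Then $\hat U$ is admissible in \eqref{Em}, and \eqref{goal} follows from \eqref{outside}.
\end{proof}

\section{The energy estimate}\label{S:energy}

In this section we use neither the zero initial velocity of $\Gamma$ nor the existence of $U^m$.

\subsection{Coordinates and the multiplier}\label{S:coords}
Fix $T_1\in(T_0,T)$. Choose $\rho>0$ so small that on $[-T_1,T_1]\times S^1\times\{r\le2\rho\}$ the map $\psi$ is an embedding, $\partial\psi/\partial y^0$ is timelike and future-directed, and $|\psi^0-y^0|<T_1-T_0$. Let $(G_{\a\b})$ be the Minkowski metric in normal coordinates, and define the vector field
\[
Y:=\mu\,\frac{\partial}{\partial y^0},\qquad \mu:=(-\det G)^{-1/2}.
\]

For fixed $(y^1,\yn)$, the time $t=\psi^0$ has positive derivative with respect to $y^0$, and its range contains $[-T_0,T_0]$. We may therefore use $t$ in place of $y^0$. We call
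\[
(t,y^1,\yn)\in[-T_0,T_0]\times S^1\times\{r\le2\rho\}
\]
\emph{tube coordinates}, and we set $\calN:=\{|t|<T_0,\ r<\rho\}$.

From now on components refer to tube coordinates unless we say otherwise, with the index $0$ standing for $t$. In these coordinates we write $U=(\phi,A)$ for $\calU$, $(g_{\a\b})$ for the metric, and $g$ for its determinant. The coordinate vector $\partial_0$ moves with the string, and is not to be confused with the constant vector $\bn$ whose standard components are $(1,0,0,0)$. Replacing $y^0$ by $t$ divides both $\partial/\partial y^0$ and $\sqrt{-\det G}$ by $\partial\psi^0/\partial y^0$. Consequently
\be\label{Ytube}
Y=\frac{1}{\sqrt{-g}}\,\partial_0,\qquad\text{and}\qquad dx=\sqrt{-g}\,dy^1d\yn\ \text{ on }\{t=\text{const}\}.
\ee

Minimality enters only through the next lemma. In it, $\Pi^{\a\b}:=\nabla^\a Y^\b+\nabla^\b Y^\a$, where $\nabla$ is the flat connection.

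\begin{lem}\label{L:geom}
In $\bar\calN$,
\[
g^{ij}=\delta^{ij}+O(r^2),\qquad g^{1i}=O(r),\qquad \Pi^{ij}=O(r^2),\qquad \Pi^{i\b}=O(r).
\]
\end{lem}

\begin{proof}
These statements concern the inner products of $dy^1,dy^2,dy^3$, the functions $\Pi(dy^i,dy^j)$ and the vectors $\Pi(dy^i,\cdot)$. None of these depends on the choice of the remaining coordinate, so in this proof we compute in normal coordinates. Differentiating $\psi$ gives
\[
G_{ij}=\delta_{ij},\qquad G_{ai}=O(r),\qquad G_{ab}=\gamma_{ab}-2y^i\eta(\partial_a\partial_bH,\bar\nu_i)+O(r^2).
\]
Hence $G^{ai}=O(r)$ and $G^{ij}-\delta^{ij}=-G^{ia}G_{aj}=O(r^2)$, which proves the first two claims. Since these functions are smooth, their $y^0$-derivatives obey the same bounds. Next, \eqref{minimal} says that $\det G=\det\gamma+O(r^2)$. Thus $\partial_j\mu=O(r)$, and so $G^{i\gamma}\partial_\gamma\mu=O(r)$. The last two claims now follow from
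\[
\Pi^{i\b}=G^{i\gamma}\partial_\gamma Y^\b+G^{\b\gamma}\partial_\gamma Y^i-Y^\gamma\partial_\gamma G^{i\b}
=\delta^\b_0\,G^{i\gamma}\partial_\gamma\mu-\mu\,\partial_{y^0}G^{i\b}.\qedhere
\]
\end{proof}

\subsection{The stress-energy tensor}
Let
\[
\calT_{\a\b}:=S_{\a\b}-g_{\a\b}\calL,\qquad S_{\a\b}:=\ip{D_\a\phi,D_\b\phi}+\e^2F_{\a\gamma}F_\b{}^\gamma .
\]
These are symmetric tensors, defined on all of $\R^{1+3}$ by the same formulas in any coordinates. We recall two standard facts. First, solutions of \eqref{ahm} satisfy $\nabla^\a\calT_{\a\b}=0$. So if $X$ is a smooth vector field and $e$ has compact support in $[-T_0,T_0]\times\R^3$, then
\be\label{identity}
\frac d{dt}\int_{\R^3}\calT(\bn,X)\,dx=-\int_{\R^3}\calT_{\a\b}\nabla^\a X^\b\,dx .
\ee
Second, in standard coordinates $\calT_{00}=e$, and the vector $(\calT_{0k})$ has length at most $e$ by the Cauchy--Schwarz inequality. So if $X$ has standard components $(X^0,\vec X)$, then
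\be\label{dominant}
\calT(\bn,X)\ge(X^0-|\vec X|)\,e .
\ee
This inequality is algebraic: it holds at a point for arbitrary values of $D\phi$, $F$ and $V\ge0$.

In $\bar\calN$ we call $D_a\phi$ and $\e F_{a\b}$ the \emph{tangential} variables, and we let $e^\tau$ be the sum of their squared moduli. The \emph{normal} variables are $D_i\phi$, $\e F_{23}$ and $\sqrt V$; they make up $e^\nu=e^\nu(U(t,y^1,\cdot))$. Clearly $e$ is comparable to $e^\tau+e^\nu$. The density that we want to control is
\[
q:=e^\tau+r^2e\ \text{ in }\bar\calN,\qquad q:=e\ \text{ outside }\bar\calN .
\]
The next two lemmas treat the two sides of \eqref{identity} near $\Gamma$.

\begin{lem}\label{L:flux}
In $\bar\calN$, the density $e^Y:=\sqrt{-g}\,\calT(\bn,Y)$ satisfies $e^Y\ge ce$ and
\[
e^\nu+ce^\tau-Cr^2e\ \le\ e^Y\ \le\ e^\nu+Cq .
\]
\end{lem}

\begin{proof}
The bound $e^Y\ge ce$ follows from \eqref{dominant}, as $Y$ is timelike and future-directed. Since $\bn=-\nabla t$, formula \eqref{Ytube} gives $e^Y=\calL-g^{0\a}S_{\a0}$. As in any Legendre transform, the terms linear in $(D_0\phi,F_{0k})$ cancel. Using $g^{00}=-1$, we are left with
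\begin{align*}
e^Y={}&\frac12|D_0\phi|^2+\frac{\e^2}2(g^{kl}+g^{0k}g^{0l})F_{0k}F_{0l}\\
&+\frac12g^{kl}\ip{D_k\phi,D_l\phi}+\frac{\e^2}4g^{kl}g^{k'l'}F_{kk'}F_{ll'}+V .
\end{align*}
This is a quadratic form in the normal and tangential variables. By Lemma \ref{L:geom}, its purely normal part is $(1+O(r^2))e^\nu$, and its mixed part is
\[
g^{1i}\ip{D_1\phi,D_i\phi}+\e^2(g^{12}g^{i3}-g^{13}g^{i2})F_{1i}F_{23}=O\big(r\sqrt{e^\tau e}\,\big).
\]
Its purely tangential part lies between $ce^\tau$ and $Ce^\tau$; for the lower bound, set the normal variables to zero in the algebraic inequality $e^Y\ge ce$. Young's inequality completes the proof.
\end{proof}

\begin{lem}\label{L:bulk}
Let $w=1+Kr^2$, where $K\ge0$ is a constant. Then in $\bar\calN$,
\[
|\calT_{\a\b}\nabla^\a(wY^\b)|\le C(K)\,q .
\]
\end{lem}

\begin{proof}
By \eqref{Ytube}, $\operatorname{div}(wY)=\partial_0w/\sqrt{-g}=0$. So the term containing $\calL$ drops out, and
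\[
\calT_{\a\b}\nabla^\a(wY^\b)=\frac w2\,S_{\a\b}\Pi^{\a\b}+\frac1{\sqrt{-g}}\,S_{\a0}\nabla^\a w .
\]
By the definition of $S$,
\[
|S_{ab}|\le Ce^\tau,\qquad |S_{a\b}|\le C\sqrt{e^\tau e},\qquad |S_{ij}|\le Ce .
\]
Lemma \ref{L:geom} and $\nabla w=O(r)$ therefore bound the expression above by $C(e^\tau+r\sqrt{e^\tau e}+r^2e)\le Cq$.
\end{proof}

\subsection{Stability}
Write $\D(t,y^1):=\D(U(t,y^1,\cdot))$. We can now prove the main estimate.

\begin{prop}\label{P:stab}
Let $\calU$ be a smooth solution of \eqref{ahm} such that $e$ has compact support in $[-T_0,T_0]\times\R^3$, and let
\[
\zeta_0:=\bigg[\int_{\R^3}q\,dx+\int_{S^1}\Big(\Big|\int_Be^\nu\,d\yn-\calE^\lambda_m\Big|+|\D|\Big)dy^1\bigg]_{t=0}.
\]
Then $\int_{\R^3}q\,dx\le C\zeta_0$ whenever $|t|\le T_0$.
\end{prop}

\begin{proof}
{\bf 1.} By Lemma \ref{L:flux}, we can fix $K$ so large that $w=1+Kr^2$ satisfies
\[
we^Y\ge e^\nu+ce^\tau+(cK-C)r^2e\ge(1+C_1r^2)e^\nu+cq\qquad\text{in }\bar\calN .
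\]
Proposition \ref{P:disc} then shows that for every $(t,y^1)$,
\be\label{slice}
\int_Bwe^Y\,d\yn-\calE^\lambda_m+C_1|\D|\ge c\int_Bq\,d\yn .
\ee
Let $\chi_1:=\chi(\yn/2)$, extended by zero to $[-T_0,T_0]\times\R^3$, and define
\begin{align*}
X&:=\chi_1\,wY+(1-\chi_1)\,\bn,\\
\zeta(t)&:=\int_{\R^3}\calT(\bn,X)\,dx-L\,\calE^\lambda_m+C_1\int_{S^1}|\D|\,dy^1 .
\end{align*}
The field $X$ equals $wY$ in $\bar\calN$, where $\calT(\bn,X)\,dx=we^Y\,dy^1d\yn$. It is timelike and future-directed everywhere, by convexity, and it equals $\bn$ outside a compact set. Using \eqref{slice} in $\bar\calN$ and \eqref{dominant} outside, we obtain
\be\label{coercive}
\zeta(t)\ge c\int_{\R^3}q\,dx .
\ee
The upper bound in Lemma \ref{L:flux} gives $\zeta(0)\le C\zeta_0$.

{\bf 2.} We have $|\calT_{\a\b}\nabla^\a X^\b|\le Cq$ everywhere: in $\bar\calN$ this is Lemma \ref{L:bulk}, and outside it holds because $q=e$. Also, $d\omega=0$ gives $\partial_0\omega_{23}=\partial_2\omega_{03}-\partial_3\omega_{02}$. Since $d\chi$ vanishes for $r\le\rho/2$, it follows that
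\[
|\partial_t\D|=\Big|\int_B\big(\partial_2\chi\,\omega_{03}-\partial_3\chi\,\omega_{02}\big)\,d\yn\Big|\le C\int_Br^2e\,d\yn .
\]
Combining these bounds with \eqref{identity} and \eqref{coercive}, we see that the Lipschitz function $\zeta$ satisfies
\[
|\zeta'(t)|\le C\int_{\R^3}q\,dx\le C\zeta(t)\qquad\text{for a.e. }t\in[-T_0,T_0].
\]
Gr\"onwall's inequality yields $\zeta(t)\le C\zeta_0$, and \eqref{coercive} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{S:proof}

By the decay quoted in Section \ref{S:quoted}, there is $\e_0>0$ such that for $\e\le\e_0$ we have $|d\chi|\le1/\e$, and $\big||\phi^m|-1\big|\le\frac12$ on $\{r\ge\rho/4\}$. For $\e_0<\e\le1$, the solution $(1,0)$ satisfies \eqref{c1} and \eqref{c2} if $C$ is large. So we assume that $\e\le\e_0$.

\medskip
{\bf 1.} \emph{The cross-section.} Let $\tilde U=(\tilde\phi,\tilde A)$ equal $U^m$ for $r\le\rho/2$ and $U^m_{[\chi]}$ for $r\ge\rho/2$. This configuration is smooth, and off the support of $\chi$ it equals $(u,\theta_u)$, where $u=\phi^m/|\phi^m|$. By Lemma \ref{L:cut} and \eqref{moment},
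\be\label{tilde1}
\int_B r^2e^\nu(\tilde U)+|\tilde\phi-\phi^m|^2+\e^2|\tilde A-A^m|^2\,d\yn\le C\e^2 .
\ee
Thus $\tilde U$ and $U^m$ agree for $r\le\rho/2$, and both have energy at most $C\e^2$ in $\{r\ge\rho/2\}$. Since $U^m$ has total energy $\calE^\lambda_m$ and total vorticity $\pi m$, it follows that
\be\label{tilde2}
\Big|\int_Be^\nu(\tilde U)\,d\yn-\calE^\lambda_m\Big|+|\D(\tilde U)|\le C\e^2 .
\ee

{\bf 2.} \emph{The initial data.} We work in $\{t=0\}=\R^3$, and we must extend the phase $u$ to the exterior of the tube. By Alexander duality, the first homology group of $(\R^3\cup\{\infty\})\setminus\Gamma_0$ is $\Z$, generated by a meridian $\{y^1=\text{const},\ r=\rho\}$. So there is a smooth map $\sigma:\R^3\setminus\Gamma_0\to U(1)$, equal to $1$ outside a ball, with the same degree as $u$ on meridians. Let $N$ be its degree on the longitudes $\{\yn=\text{const}\ne0\}$, and let $v:=\exp(2\pi iNy^1/L)$.

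On the shell $\{\rho/2<r<2\rho\}$, the map $vu/\sigma$ has degree zero on both meridians and longitudes. Hence it equals $\exp(i\Theta)$ for a smooth real function $\Theta$. With $\chi_1=\chi(\yn/2)$ as before, $\hat u:=\sigma\exp(i\chi_1\Theta)$ is smooth outside $\{r\le\rho/2\}$ and equals $vu$ for $\rho/2<r\le\rho$. Therefore
\[
\calU^0:=(v\tilde\phi,\ \tilde A+\theta_v)\ \text{ in }\calN_0,\qquad
\calU^0:=(\hat u,\theta_{\hat u})\ \text{ in }\R^3\setminus\calN_0
\]
defines a smooth configuration that equals $(1,0)$ outside a ball. Let $\calU$ be the global solution that in standard coordinates satisfies $\A_0=0$, $\calU|_{t=0}=\calU^0$ and $\partial_t\calU|_{t=0}=0$.

\medskip
{\bf 3.} \emph{Proof of \eqref{c2}.} We estimate $q$ at $t=0$. It vanishes outside $\calN_0$. In $\calN_0$, the data are gauge equivalent to $\tilde U(\yn)$, so $D_1\phi=0$ and $F_{1i}=0$. The contractions of $D\vp$ and $\F$ with $\bn$ vanish, so $e$ involves only spatial components, and hence $e\le Ce^\nu(\tilde U)$. Because $\Gamma$ starts from rest, $\partial_0=\bn$ on $\Gamma_0$, and so $\partial_0=\bn+O(r)$ in $\calN_0$. It follows that
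\[
e^\tau\le C\Big(|D_0\phi|^2+\e^2\sum_kF_{0k}^2\Big)\le Cr^2e .
\]
Thus $q\le Cr^2e^\nu(\tilde U)$ in $\calN_0$, and \eqref{tilde1} and \eqref{tilde2} show that $\zeta_0\le C\e^2$. By Proposition \ref{P:stab},
\be\label{qsmall}
\int_{\R^3}q\,dx\le C\e^2\qquad\text{for }|t|\le T_0 .
\ee
This contains \eqref{c2}.

\medskip
{\bf 4.} \emph{Proof of \eqref{c1}.} In tube coordinates, apply the gauge transformation
\[
\bar v\,e^{i\Lambda},\qquad \Lambda(t,y^1,\yn):=-\int_0^tA_0(t',y^1,\yn)\,dt' .
\]
(In the situation of Remark \ref{R:gauge} the longitudes are null-homologous, so $v=1$, and $\Lambda|_{\bar\calN}$ extends smoothly to $\R^{1+3}$.) In the new gauge $A_0=0$, and $U=\tilde U$ at $t=0$. Hence $\partial_0\phi=D_0\phi$ and $\partial_0A_k=F_{0k}$. Integrating in $t$, and using the Cauchy--Schwarz inequality and \eqref{qsmall}, we find that for every $|t|\le T_0$,
\[
\int_{S^1\times B}|\phi-\tilde\phi|^2+\e^2|A-\tilde A|^2\,dy^1d\yn
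\le T_0\int_{-T_0}^{T_0}\int_{S^1\times B}e^\tau\,dy^1d\yn\,dt\le C\e^2 .
\]
By \eqref{tilde1}, the same bound holds with $U^m(\yn)$ in place of $\tilde U$. But $U^m(\yn)$ is $\calU^\NO$ written in tube coordinates. Since the change to standard coordinates is smooth on $\bar\calN$ and independent of $\e$, this proves \eqref{c1}. \qed

\end{document}
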